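\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{examp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator\ch{ch}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Div{div}
\DeclareMathOperator\rank{rank}
\newcommand\OO{\mathcal O}
\newcommand\PP{\mathbb P}
\newcommand\QQ{\mathbb Q}
\newcommand\simQ{\sim_{\mathbb Q}}

\title[A sharp canonical bundle formula]{A sharp canonical bundle formula for fibrations of relative dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a canonical bundle formula for log Calabi--Yau fibrations $(X,\Delta)\to S$ of relative dimension one in characteristic $p>0$, separable or not, over an arbitrary normal base. The divisor $D$ induced on $S$ dominates a convex combination of $K_S$ and the canonical divisors of two purely inseparable covers of height one. One cover suffices unless the generic fiber is a non-smooth conic, where two can be necessary. If $S$ has maximal Albanese dimension, we deduce $\kappa(S,D)\ge\kappa(S)$ whenever the generic fiber is klt. For a separable Albanese morphism we replace the constant $\frac1{2p}$ of Chen, Wang and Zhang by the optimal constant $\frac1p$.
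\end{abstract}
\maketitle

\section{Introduction}

Let $f\colon X\to S$ be a fibration and $(X,\Delta)$ a pair with $K_X+\Delta\simQ f^*D$. A canonical bundle formula compares $D$ with $K_S$. For complex projective klt pairs, $D-K_S$ is $\QQ$-linearly equivalent to an effective divisor \cite{Amb05}. We write this relation as $D\succeq K_S$.

We work over an algebraically closed field $k$ of characteristic $p>0$, with $f$ of relative dimension one. Put $K=K(S)$. Let $\Delta$ be an effective $\QQ$-divisor on $X$ and $D$ a $\QQ$-divisor on $S$, and consider the following conditions.
\begin{enumerate}[\rm(C1)]
\item The generic fiber $(X_K,\Delta_K)$ is lc.
\item $K_X+\Delta\simQ f^*D$ over a big open subset of the smooth locus of $S$.
\end{enumerate}
If the \emph{geometric} generic fiber is smooth and lc, then still $D\succeq K_S$ \cite{CZ15,CTX15,Wit21}. In general this is false, and purely inseparable covers of $S$ enter the formula. For projective lc pairs with $X_K$ smooth, Witaszek \cite[Theorem~3.4]{Wit21} found such a cover $T\to S$ with
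\begin{equation}\label{eq:wit}
D\succeq tK_S+(1-t)K_T\qquad\text{for some }t\in[0,1].
\end{equation}
Chen, Wang and Zhang \cite[Theorem~1.2]{CWZ} obtained a formula with two covers when $f$ is separable and $X$ is $\QQ$-factorial. For inseparable $f$, which occurs when $p=2,3$, their method requires a base of maximal Albanese dimension (m.A.d.). It gives in particular the following.

\begin{thm}[{\cite[Theorem~1.3]{CWZ}}]\label{thm:CWZ}
Assume {\rm(C1)} and {\rm(C2)}. Let $X$ be projective and $\QQ$-factorial, $f$ inseparable, and $S$ of m.A.d., with Albanese morphism $a_S$.
\begin{enumerate}[\rm(1)]
\item If $a_S$ is separable, then $D\succeq\frac1{2p}K_S$.
\item If $a_S$ is inseparable, then $\kappa(S,D)\ge0$. One has $\kappa(S,D)\ge1$ if in addition $(X_K,\Delta_K)$ is klt, $a_S$ is finite, $K_X+\Delta\simQ f^*D$ on all of $X$, and resolution of singularities holds in dimension $\dim S$.
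\end{enumerate}
\end{thm}

Their application to varieties with nef anticanonical divisor has since been extended, for strongly $F$-regular pairs of index prime to $p$, to all relative dimensions by other methods \cite{FZ26}. We know of no earlier formula for inseparable fibrations over a general base.

Our main result is such a formula. Let $\theta$ be the largest coefficient in $\Delta_K$ of a point whose residue field is purely inseparable of degree two over $K$. Put $\theta=0$ if there is no such point. Thus $\theta<1$ unless $p=2$ and $\Delta_K$ is a single point of this kind.

\begin{thm}[see Theorems~\ref{thm:g0} and~\ref{thm:g1}]\label{thm:main}
Let $f\colon X\to S$ be a fibration of relative dimension one between normal varieties, and assume {\rm(C1)} and {\rm(C2)}. Then there are purely inseparable covers $T_2\to T_1\to S$ with $K(T_2)^p\subseteq K$, and rational numbers $c_0,c_1,c_2\ge0$ with sum $1$, such that
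\[
D\succeq c_0K_S+c_1K_{T_1}+c_2K_{T_2}.
\]
They can be chosen as follows.
\begin{enumerate}[\rm(1)]
\item If $X_K$ has arithmetic genus zero, then $c_0\ge\min\{\frac14,1-\theta\}$. If moreover $X_K$ is smooth, then $c_2=0$.
\item If $X_K$ is smooth of genus one, then $c_0=1$.
\item If $X_K$ is non-smooth of arithmetic genus one, then
\[
D\succeq\frac{\delta}{m+\delta}K_S+\frac{m}{m+\delta}K_T .
\]
Here $m$ is the multiplicity of the geometric generic fiber, and $T\to S$ is a canonically defined cover of degree $m\delta$, with $\delta=3$ if $p=3$ and $\delta\in\{2,4\}$ if $p=2$.
\end{enumerate}
\end{thm}

This strengthens both estimates of Theorem~\ref{thm:CWZ}.

\begin{thm}[see Section~\ref{sec:mad}]\label{thm:mad}
In the situation of Theorem~\ref{thm:main}, let $S$ be projective of m.A.d.\ and of dimension $n$.
\begin{enumerate}[\rm(1)]
\item We have $D\succeq c_0K_S$. Hence $\kappa(S,D)\ge\kappa(S)$ if $\theta<1$, for instance if $p\ne2$ or $(X_K,\Delta_K)$ is klt.
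\item If $a_S$ is separable, then $D\succeq\frac1pK_S$. If moreover $X_K$ has arithmetic genus one, then
\[
D\succeq\frac{p^{n-3}+1}{p^{n-2}+1}\,K_S .
\]
\end{enumerate}
\end{thm}

An inseparable $a_S$ forces $\kappa(S)\ge1$. So (1) gives the conclusion of Theorem~\ref{thm:CWZ}(2) without its last three hypotheses. The results are sharp in the following sense.

\begin{thm}[see Section~\ref{sec:ex}]\label{thm:sharp}
The following hold already for inseparable fibrations of projective varieties.
\begin{enumerate}[\rm(1)]
\item Let $p\in\{2,3\}$. For $\delta=p$ and every $m\in\{p,p^2,\dots\}$, the constant $c_0=\frac{\delta}{m+\delta}$ in Theorem~\ref{thm:mad}{\rm(1)} is optimal. The second constant in Theorem~\ref{thm:mad}{\rm(2)} is optimal for every $n\ge2$, and so $\frac1p$ is the best constant independent of $n$.
\item Let $p=2$. For every rational $\theta\in[\frac12,1]$ there is an example with $S$ of m.A.d., $K_S$ ample and $D\simQ(1-\theta)K_S$.
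\item For $p=2$ there is an example with $(X_K,\Delta_K)$ klt in which \eqref{eq:wit} fails for every purely inseparable cover $T\to S$, of any height.
\end{enumerate}
\end{thm}

By (1), and in contrast with the separable case, $c_0$ has no positive lower bound depending only on the coefficients of $\Delta_K$. We do not claim optimality of the number $\frac14$, or of the constants for $\delta=4$.

The main step is Theorem~\ref{thm:main}(3). We pass to the smallest field $K(T)$ over which the normalized reduced generic fiber is smooth. This gives a cover of $X_K$ by a smooth conic, and we determine the splitting type of the associated vector bundle. The formula then follows from the Grothendieck--Riemann--Roch theorem. The degenerate fibers contribute with the right sign because the bundle has rank $\delta\le4$.

\subsection*{Conventions}
\begin{itemize}
\item Varieties are integral and quasi-projective over $k$. A \emph{fibration} is a projective morphism $f\colon X\to S$ of normal varieties with $f_*\OO_X=\OO_S$.
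\item An open subset is \emph{big} if its complement has codimension at least two. To \emph{shrink} $S$ is to replace it by a big open subset. This does not affect the relation $\succeq$.
\item A \emph{purely inseparable cover} is a finite surjective purely inseparable morphism $\tau\colon T\to S$ of normal varieties, possibly the identity. It has \emph{height one} if $K(T)^p\subseteq K(S)$.
\item For such a cover, $\tau^*$ is a bijection on $\QQ$-divisors and respects $\simQ$ and $\succeq$ in both directions. We omit it from the notation. Thus $\tau_*$ is multiplication by $\deg\tau$, and the normalization $S^{1/p}$ of $S$ in $K(S)^{1/p}$ has $K_{S^{1/p}}\simQ\frac1pK_S$.
\item For a normal projective variety, $\kappa(S)$ means $\kappa(S,K_S)$.
\end{itemize}

\section{Preliminaries}

This section contains the facts on covers, models and intersection classes used in the proofs.

\subsection{Purely inseparable covers}
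Let $T\to S$ be a purely inseparable cover of height one and degree $p^r$. On a big open subset, $\Omega_{T/S}$ is locally free of rank $r$ and is dual to the foliation defining $S$. By \cite[Proposition~2.10]{PW22},
\begin{equation}\label{eq:fol}
K_S-K_T\sim(p-1)\det\Omega_{T/S}.
\end{equation}

\begin{lem}\label{lem:covers}
Let $T\to S$ be a purely inseparable cover of height one.
\begin{enumerate}[\rm(1)]
\item Let $W\to S$ be any purely inseparable cover, and $W'$ the normalization of $S$ in $K(T)K(W)$. Then $W'\to W$ has height one, and $\Omega_{T/S}\otimes\OO_{W'}\to\Omega_{W'/W}$ is generically surjective.
\item Let $u\in K(T)\setminus K(S)$. Let $T_1$ and $T'$ be the normalizations of $S$ in $K(S)(u)$ and $K(T)(u^{1/p})$. Then $p(K_T-K_{T'})\preceq K_S-K_{T_1}$.
\item If $\Omega_S$ is generically globally generated, then $K_T\succeq\frac1pK_S$.
\end{enumerate}
\end{lem}
\begin{proof}
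Part (1) holds because $K(T)$ generates $K(W')$ over $K(W)$. For (2), apply (1) to $T'\to T$ and $W=S^{1/p}$, so that $W'=T_1^{1/p}$. Both sheaves have rank one, and \eqref{eq:fol} gives $K_T-K_{T'}\preceq K_W-K_{W'}\simQ\frac1p(K_S-K_{T_1})$. For (3), the quotient $\Omega_{S^{1/p}/T}$ of $\Omega_{S^{1/p}}$ is generically globally generated. Apply \eqref{eq:fol} to $S^{1/p}\to T$.
\end{proof}

\subsection{Models}
We call a fibration $f\colon X\to S$ of relative dimension one a \emph{nonsingular model} if $X$ and $S$ are smooth over $k$ and $f$ is flat. It is a \emph{minimal model} if in addition no fiber over a point of codimension one contains an exceptional curve of the first kind.

\begin{lem}\label{lem:models}
Let $f\colon X\to S$ be a fibration of relative dimension one. After shrinking $S$ there are birational $S$-morphisms $X\leftarrow X'\to X''$, isomorphic on generic fibers, such that $X'$ is a nonsingular model, $X''$ is a minimal model, and $X'\to X$ is the minimal resolution over each point of codimension one of $S$. If {\rm(C2)} holds for $(X,\Delta)$, then it holds for $X''$ with the same $D$ and an effective boundary extending $\Delta_K$.
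\end{lem}
\begin{proof}
The generic fiber is regular and geometrically irreducible. So the surface $X\times_S\operatorname{Spec}\OO_{S,s}$ is regular with irreducible closed fiber for all but finitely many points $s$ of codimension one. At the remaining points take the minimal resolution and then contract exceptional curves (\cite{Lip78}, \cite[\S9.3]{Liu02}). Each step is a normalized blow-up, or the contraction of a curve $C$ by a divisor $H+aC$ with $H$ relatively ample. Such a step extends to projective models over a big open subset of $S$. The crepant boundary on $X'$ is effective by the negativity lemma, and we push it forward to $X''$.
\end{proof}

\subsection{Intersection classes}
For a nonsingular model we use the push-forward $f_*\colon\mathrm{CH}^2(X)_\QQ\to\mathrm{Cl}(S)_\QQ$. For a vector bundle $V$ on $X$, the Grothendieck--Riemann--Roch theorem \cite[Theorem~15.2]{Ful98} gives
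\begin{equation}\label{eq:grr}
c_1(Rf_*V)=f_*\ch_2(V)-\tfrac12f_*\bigl(c_1(V)\cdot K_{X/S}\bigr)+\rank(V)\,c_1(Rf_*\OO_X).
\end{equation}
For a projective generically finite surjection $\sigma\colon Z\to X$ of smooth varieties it gives
\begin{equation}\label{eq:grr0}
c_1(R\sigma_*\OO_Z)=-\tfrac12\sigma_*K_{Z/X}.
\end{equation}
The intersection form on a fiber is negative semidefinite, so $f_*(A^2)\preceq0$ for every vertical $\QQ$-divisor $A$. Finally, let $P\subset X$ be a horizontal prime divisor, purely inseparable of degree $q$ over $S$, and let $\bar P$ be the normalization of $S$ in $K(P)$. Adjunction and the effectivity of the conductor give
\begin{equation}\label{eq:adj}
\tfrac1q f_*\bigl((K_{X/S}+P)\cdot P\bigr)\succeq K_{\bar P}-K_S .
\end{equation}

\begin{lem}\label{lem:conic}
Let $h\colon Z\to T$ be a nonsingular model whose generic fiber has arithmetic genus zero. After shrinking $T$ the following hold.
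\begin{enumerate}[\rm(1)]
\item $Rh_*\OO_Z=\OO_T$. If $h$ is minimal, then its fibers over points of codimension one are integral, $\mathcal E=h_*\omega_{Z/T}^{-1}$ is locally free of rank three, and $Z\subset\PP(\mathcal E)$ is defined by a subbundle $\det\mathcal E\subset\Sym^2\mathcal E$.
\item If the generic fiber is smooth, then $h_*(K_{Z/T}^2)\preceq0$.
\item If the generic fiber is smooth and a vector bundle $\mathcal Q$ restricts to $\OO(1)^{\oplus r}$ on the geometric generic fiber, then $2r\,h_*\ch_2(\mathcal Q)\preceq h_*(c_1(\mathcal Q)^2)$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $h$ is minimal. A reducible fiber would have a component $C$ with $K_Z\cdot C<0$ and $C^2<0$, that is, an exceptional curve. If the fiber is $aC$, then $1=\chi(\OO_{aC})=a\chi(\OO_C)$. So $a=1$, $h^0(\OO_C)=1$ and $h^1(\OO_C)=0$, and $\omega_C^{-1}$ embeds $C$ as a conic. Let $H$ be the tautological class of $\PP(\mathcal E)$. Since $K_{Z/T}\sim-H|_Z$, adjunction gives $Z\sim2H-\det\mathcal E$. Hence $h_*(K_{Z/T}^2)=\det\mathcal E$. If the generic fiber is smooth, the half-discriminant of the equation is a nonzero section of $(\det\mathcal E)^{-1}$. This proves (1) and (2) for minimal $h$. The general case follows by contracting to a minimal model: this leaves $Rh_*\OO_Z$ unchanged, and $h_*(A^2)\preceq0$ for the discrepancy divisor $A$.

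For (3), the algebra $\mathcal B=h_*\mathcal End(\mathcal Q)$ is generically central simple. The reduced trace gives an injection $\mathcal B\to\mathcal B^\vee$, so $c_1(\mathcal B)\preceq0$. The sheaf $R^1h_*\mathcal End(\mathcal Q)$ is torsion. By \eqref{eq:grr} we get $h_*\ch_2(\mathcal End(\mathcal Q))\preceq0$, and $\ch_2(\mathcal End(\mathcal Q))=2r\ch_2(\mathcal Q)-c_1(\mathcal Q)^2$.
\end{proof}

\section{Curves of arithmetic genus one}

In this section $K$ is a field of characteristic $p$ with $[K:K^p]<\infty$. We fix a regular, non-smooth projective curve $C$ over $K$ with $h^0(\OO_C)=h^1(\OO_C)=1$ and function field $L$. Such curves are studied in \cite{Tan21}, \cite{Sch22} and \cite[Section~4]{CWZ}. In particular, $p\le3$ is known, and Schr\"oer showed that the multiplicity of $C_{\overline K}$ is unbounded. We need the more precise statement below.

For a finite purely inseparable extension $E/K$, let $Z_E$ be the normalization of $C$ in $LE$. It is smooth over $E$ for $E=K^{1/p^e}$ with $e\gg0$ \cite[Remark~5.2]{Tan21}. Whenever it is smooth over $E$, we have $H^0(\OO_{Z_E})=E$.

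\begin{prop}\label{prop:curve}
There is a smallest $E$ such that $Z=Z_E$ is smooth over $E$. Let $\delta$ be the degree of $\sigma\colon Z\to C$, and put $V=\sigma_*\OO_Z$ and $I=\ker(\sigma^*V\to\OO_Z)$. Then:
\begin{enumerate}[\rm(1)]
\item $Z$ has genus zero and $\deg_KV=[E:K]$;
\item on $Z_{\overline E}\cong\PP^1$ we have $I_{\overline E}\cong\OO(1)^{\oplus(\delta-2)}\oplus\OO(2)$;
\item $E^p\subseteq K$, and $(p,\delta)$ is $(2,2)$, $(2,4)$ or $(3,3)$;
\item $[E:K]=m\delta$, where $m$ is the multiplicity of $C_{\overline K}$.
\end{enumerate}
\end{prop}
\begin{proof}
Choose $E$ of least degree such that $Z=Z_E$ is smooth over $E$. We show at the end that it is the smallest such field.

(1) Let $g$ be the genus of $Z$. Riemann--Roch on $C$ gives $\deg_KV=\chi_K(V)=[E:K](1-g)$. The bundle $V$ is generically generated by $H^0(V)=E$, so $g\le1$. If $g=1$, then $V$ has degree zero and is therefore trivial. Then $Z=C\otimes_KE$, and $C$ would be smooth. So $g=0$.

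(2) We first show that $\mathfrak g=\operatorname{Hom}(\Omega_{Z/C},\OO_Z)$ is zero. It is an $E$-vector space of derivations, closed under brackets and $p$-th powers. It acts faithfully on $E$, because $K(Z)=LE$. Let $E'\subseteq E$ be its field of constants. By Jacobson's correspondence \cite[Chapter~IV, \S8]{Jac64}, $\mathfrak g=\operatorname{Der}_{E'}(E)$, and the ring of operators generated by $E$ and $\mathfrak g$ is $\operatorname{End}_{E'}(E)$. Therefore $\OO_Z=\OO_Z^{\mathfrak g}\otimes_{E'}E$, and $Z/\mathfrak g$ is smooth over $E'$. Its function field contains $LE'$ and has index $[E:E']\ge[LE:LE']$ in $LE$. So $Z/\mathfrak g=Z_{E'}$, and the choice of $E$ forces $\mathfrak g=0$.

The bundle $\sigma^*V=\OO_Z\oplus I$ is the algebra of $Z\times_CZ$, and $I$ is the nilpotent ideal of the diagonal. Since $\sigma^*V$ is generically globally generated, $I_{\overline E}=\bigoplus\OO(a_i)$ with all $a_i\ge0$. The sum $J$ of the positive summands is an ideal, for degree reasons. The quotient $(\sigma^*V)_{\overline E}/J$ is a trivial bundle, so it equals $\OO\otimes B$ for a local Artin $\overline E$-algebra $(B,\mathfrak m)$. If some $a_i=0$, then $\mathfrak m\neq0$, and $(I/I^2)_{\overline E}$ surjects onto the nonzero trivial bundle $\OO\otimes\mathfrak m/\mathfrak m^2$. As $I/I^2=\Omega_{Z/C}$, this contradicts $\mathfrak g=0$. So all $a_i\ge1$. There are $\delta-1$ of them, and by (1) their sum is $\deg_E\sigma^*V=\delta$. This proves (2).

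(3) By (2) there is no nonzero map $I^{\otimes3}\to I$, so $I^3=0$. If $x\in LE$ has degree $q$ over $L$, then $(x\otimes1-1\otimes x)^{q-1}\ne0$, so $q\le3$. Thus $p\le3$ and $(LE)^p\subseteq L$, whence $E^p\subseteq L\cap E=K$. If $x_1,\dots,x_s$ is a $p$-basis of $LE/L$, then $\prod_i(x_i\otimes1-1\otimes x_i)^{p-1}\ne0$. Hence $s(p-1)\le2$, and $\delta=p^s$ is as claimed.

(4) The local Artin ring $L\otimes_KE$ has residue field $LE$, so its length is $[E:K]/\delta$. Since $LE/E$ is a regular extension, further field extension does not change the length.

Finally, let $Z_{E_1}$ be smooth over $E_1$ and put $E_2=EE_1$. Then $Z_{E_2}=Z_{E_1}\otimes_{E_1}E_2$. The morphism $Z_{E_2}\times_{Z_{E_1}}Z_{E_2}\to Z\times_CZ$ maps the pullback of $I$ to the trivial bundle $\OO_{Z_{E_2}}\otimes_{E_1}E_2$, and this map is zero by (2). So $x\otimes1=1\otimes x$ in $LE_2\otimes_{LE_1}LE_2$ for every $x\in E$. Hence $E\subseteq LE_1$, and thus $E\subseteq E_1$.
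\end{proof}

\section{Canonical bundle formula in arithmetic genus zero}

We begin with the known case of a smooth lc geometric generic fiber (\cite{CZ15}, \cite[\S6.2]{CTX15}, \cite[Proposition~3.2]{Wit21}). We include a proof under our hypotheses, covering both genera.

\begin{prop}\label{prop:tame}
Assume {\rm(C2)}. If $X_K$ is smooth and $(X_{\overline K},\Delta_{\overline K})$ is lc, then $D\succeq K_S$.
\end{prop}
\begin{proof}
We may take $f$ to be a nonsingular model. Make a finite base change with normal source, and normalize. The conductor is effective and vertical, and we add it to the boundary. The hypotheses persist, with $D-K_S$ replaced by its pullback. So we may assume that $f$ is a minimal model with a section, and that the horizontal components $Q_i$ of $\Delta$ are sections.

In genus one, $D-K_S\succeq c_1(f_*\omega_{X/S})$, and the discriminant of the minimal Weierstrass model is a nonzero section of $(f_*\omega_{X/S})^{\otimes12}$. In genus zero, the horizontal part of $\Delta$ has degree two and coefficients at most one. So it is a convex combination of divisors $Q_i+Q_j$ with $i\ne j$. Each $K_{X/S}+Q_i+Q_j$ is the pullback of a class on $S$, and restriction to $Q_i$ shows that this class is effective.
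\end{proof}

The next proposition refines Witaszek's adjunction argument. The additional point is that a cover of degree $p$ suffices.

\begin{prop}\label{prop:smoothconic}
Let $h\colon Z\to T$ be a minimal model whose generic fiber is a smooth conic. Let $\Gamma\ge0$ satisfy $K_{Z/T}+\Gamma\simQ h^*M$. Suppose that a point of the geometric generic fiber has coefficient $b>1$ in $\Gamma$. Then the component $Q$ of $\Gamma$ through this point is purely inseparable over $T$, say of degree $q$.
\begin{enumerate}[\rm(1)]
\item If $q=1$, then $M\succeq(b-1)h_*(Q^2)$.
\item If $q>1$, there is a purely inseparable cover $T'\to T$ of degree $p$ with
\[
M\succeq c\,(K_{T'}-K_T),\qquad c=\frac{p(b-1)}{q(p-1)}.
\]
\end{enumerate}
\end{prop}
\begin{proof}
As $\Gamma$ has degree two, $b\le2$ and the point is unique. So $Q$ is purely inseparable over $T$, and its coefficient in $\Gamma$ is $b/q$. Put $\psi=\frac1qh_*(K_{Z/T}\cdot Q)$ and $\nu=\frac1qh_*(Q^2)$. Intersecting $K_{Z/T}+\Gamma$ with $Q$, and using \eqref{eq:adj}, we get
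\[
M\succeq\psi+\tfrac bq\nu,\qquad \psi+\nu\succeq K_{\bar Q}-K_T .
\]
This proves (1). Let $q>1$. The class $qK_{Z/T}+2Q$ is a pullback from $T$, so its square pushes forward to zero. Hence $\psi+\frac1q\nu=-\frac14h_*(K_{Z/T}^2)\succeq0$ by Lemma~\ref{lem:conic}. Therefore
\[
M\succeq\frac{b-1}{q-1}(\psi+\nu)+\frac{q-b}{q-1}\Bigl(\psi+\frac\nu q\Bigr)\succeq\frac{b-1}{q-1}(K_{\bar Q}-K_T).
\]
The generic point of $Q$ lies on a smooth curve, so $K(Q)=K(T)(u^{1/q})$ for some $u\in K(T)$. Let $T'$ be the normalization of $T$ in $K(T)(u^{1/p})$. Applying Lemma~\ref{lem:covers}(2) to consecutive steps of the tower $K(T)(u^{1/p^i})$ gives
\[
K_T-K_{\bar Q}\preceq\Bigl(1+\frac1p+\dots+\frac pq\Bigr)(K_T-K_{T'})=\frac{p(q-1)}{q(p-1)}(K_T-K_{T'}).\qedhere
\]
\end{proof}

\begin{thm}\label{thm:g0}
Theorem~\ref{thm:main} holds if $X_K$ has arithmetic genus zero.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:models} we may take $f$ to be a minimal model.

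Suppose that $X_K$ is smooth. Either Proposition~\ref{prop:tame} applies, or Proposition~\ref{prop:smoothconic} applies to $f$, with $q>1$ by (C1). In the latter case $D\succeq(1-c)K_S+cK_{T'}$. If $q=2$, then $b=2\theta$ and $1-c=2(1-\theta)$. Otherwise $c\le\frac12$.

Now suppose that $X_K$ is not smooth. Then $p=2$ and $X_K$ is a conic $sx^2+ty^2+z^2=0$ \cite[Theorem~9.10]{Tan21}. Since $X_K$ stays reduced over extensions of degree two, $K(\sqrt s,\sqrt t)$ has degree four over $K$. Let $\tau\colon T\to S$ be the corresponding cover, and embed $X\subset\PP(\mathcal E)$ as in Lemma~\ref{lem:conic}.

After shrinking, $T$ is smooth and $\sqrt s\,x+\sqrt t\,y+z$ spans a line subbundle $\mathcal L\subset\tau^*\mathcal E$. The subbundles $\mathcal L^{\otimes2}$ and $\tau^*\det\mathcal E$ of $\Sym^2\tau^*\mathcal E$ agree generically, hence everywhere. So $\mathcal G=\tau^*\mathcal E/\mathcal L$ has determinant $\mathcal L$. Put $\ell=c_1(\mathcal L)$. The canonical connection of $\tau^*\mathcal E$ relative to $S$ induces a linear map $\mathcal L\to\mathcal G\otimes\Omega_{T/S}$, which sends our generator to $x\otimes d\sqrt s+y\otimes d\sqrt t$. So $\mathcal L\otimes\mathcal G^\vee\to\Omega_{T/S}$ is generically bijective. Taking determinants, we get
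\begin{equation}\label{eq:ell}
\ell\preceq K_S-K_T .
\end{equation}
Let $h\colon Z=\PP(\mathcal G)\to T$. The natural morphism $\sigma\colon Z\to X$ is a purely inseparable cover of degree two, and $K_{Z/T}\sim2\sigma^*K_{X/S}+h^*\ell$. Thus
\[
K_{Z/T}+\Gamma\simQ h^*M,\qquad\text{where }\Gamma=2\sigma^*\Delta,\quad M=2(D-K_S)+\ell .
\]
By \eqref{eq:ell}, $2D\succeq K_S+K_T+M$.

\smallskip
Case (1): $(Z,\Gamma)$ is lc on the geometric generic fiber. Then $M\succeq0$ by Proposition~\ref{prop:tame}, so $D\succeq\frac12K_S+\frac12K_T$. (For a movable boundary, this bound is implicit in the proof of \cite[Theorem~5.1]{CWZ}.)

In the remaining cases, let $Q,b,q$ be as in Proposition~\ref{prop:smoothconic}.

\smallskip
Case (2): $q=1$. Put $P=\sigma(Q)$ and write $\sigma^*P=jQ$ with $j\in\{1,2\}$. Then $K(P)\subseteq K(T)$ has degree $2j$ over $K$, and $P$ has coefficient $b/(2j)$ in $\Delta$. Put $\nu=h_*(Q^2)$. Since $K_{Z/T}|_Q=-\nu$, inequality \eqref{eq:adj} reads
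\[
K_{\bar P}-K_S\preceq\sigma^*(K_{X/S}+P)|_Q=-\tfrac12(\nu+\ell)+j\nu .
\]
With $c=\frac{b-1}{2j-1}\le1$ we get $M\succeq(b-1)\nu\succeq2c(K_{\bar P}-K_S)+c\ell$. By the definition of $M$ and \eqref{eq:ell},
\[
D\succeq\tfrac{1-c}2K_S+cK_{\bar P}+\tfrac{1-c}2K_T .
\]
The coefficient of $K_S$ is $1-\theta$ if $j=1$, and at least $\frac13$ if $j=2$.

\smallskip
Case (3): $q>1$. Then $2D\succeq K_S+K_T+c(K_{T'}-K_T)$, where $0<c\le1$ and $K(T')=K(T)(\sqrt u)$ with $u\in K(T)$. If $u\in K$, then $T'\to S$ has height one and we are done. Otherwise let $T_1$ be the normalization of $S$ in $K(u)$. Lemma~\ref{lem:covers}(2) gives
\[
D\succeq\bigl(\tfrac12-\tfrac c4\bigr)K_S+\tfrac c4K_{T_1}+\tfrac12K_T.\qedhere
\]
\end{proof}

\section{Canonical bundle formula in arithmetic genus one}

Smooth generic fibers are covered by Proposition~\ref{prop:tame}. So the following theorem, together with Proposition~\ref{prop:curve}, completes the proof of Theorem~\ref{thm:main}.

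\begin{thm}\label{thm:g1}
Assume {\rm(C2)}, and let $X_K$ be non-smooth of arithmetic genus one. Let $E,\delta,m$ be attached to $X_K$ by Proposition~\ref{prop:curve}, and let $\tau\colon T\to S$ be the normalization of $S$ in $E$. Then
\[
(m+\delta)D\succeq\delta K_S+mK_T .
\]
\end{thm}
\begin{proof}
We shrink $S$ freely, and take $f$ to be a minimal model. Then $K_X$ is trivial on $X_K$ and has degree zero on every component of a fiber. So $K_X\simQ f^*D_0$ for some $D_0\preceq D$, and we may assume $\Delta=0$. Put
\[
d=m\delta=\deg\tau,\qquad B=D-K_T,\qquad\lambda=c_1(Rf_*\OO_X).
\]
By duality $(R^1f_*\OO_X)^\vee=f_*\omega_{X/S}$, and $f^*f_*\omega_{X/S}\to\omega_{X/S}$ is nonzero. Hence
\begin{equation}\label{eq:lambda}
\lambda\preceq c_1(f_*\omega_{X/S})\preceq D-K_S .
\end{equation}

\smallskip
\emph{Step 1: the bundle $V$.} Let $Z_0$ be the normalization of $X$ in $K(X)E$. It is fibered over $T$, and its generic fiber is a smooth conic. Let $\mu\colon Z\to Z_0$ be the minimal resolution from Lemma~\ref{lem:models}, with induced morphisms $h\colon Z\to T$ and $\sigma\colon Z\to X$. Since $R^1h_*\OO_Z=0$ and $Z_0\to T$ has one-dimensional fibers, the Leray spectral sequence gives $R^1\mu_*\OO_Z=0$. So $Z_0$ has rational singularities, and $R\sigma_*\OO_Z$ is a reflexive sheaf $V$ of rank $\delta$. It is locally free outside codimension three, hence everywhere after shrinking $S$. Duality gives $\sigma_*\omega_{Z/X}=V^\vee$.

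On a resolution of a rational surface singularity, a relatively nef line bundle is relatively globally generated \cite[Theorem~12.1]{Lip69}. This applies to $\omega_{Z/X}$, because $\mu$ is minimal. As $Z_0\to X$ is finite, $\sigma^*V^\vee\to\omega_{Z/X}$ is surjective. Dually, $\omega_{Z/X}^{-1}$ is a subbundle of $\sigma^*V$. It has degree two on the generic fiber, so it lies in $I=\ker(\sigma^*V\to\OO_Z)$. By Proposition~\ref{prop:curve}, the vector bundle $\mathcal Q=I/\omega_{Z/X}^{-1}$ restricts to $\OO(1)^{\oplus r}$ on the geometric generic fiber, where $r=\delta-2\le2$.

\smallskip
\emph{Step 2: a bound for $\ch_2(V)$.} Put $R=K_{Z/X}$, $N=\frac1\delta\sigma^*\sigma_*R$ and $A=N-R$. Since $Z_0\to X$ is purely inseparable of degree $\delta$, the divisor $A$ is $\mu$-exceptional. Therefore
\[
h_*(N\cdot A)=0,\qquad h_*(A^2)\preceq0,\qquad h_*(R^2)=h_*(N^2)+h_*(A^2).
\]
By \eqref{eq:grr0}, $\sigma^*c_1(V)=-\frac\delta2N$. So $c_1(\mathcal Q)=-\frac\delta2N+R=-\frac r2N-A$. If $r>0$, Lemma~\ref{lem:conic}(3) gives
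\[
h_*\ch_2(\mathcal Q)\preceq\frac r8h_*(N^2)+\frac1{2r}h_*(A^2)\preceq\frac r8h_*(R^2).
\]
The second inequality uses $\frac1{2r}\ge\frac r8$, that is, $\delta\le4$. If $r=0$, both outer terms vanish. Next, $R\simQ K_{Z/T}-h^*B$, so Lemma~\ref{lem:conic}(2) gives $h_*(R^2)=h_*(K_{Z/T}^2)+4B\preceq4B$. Hence
\[
h_*\ch_2(\sigma^*V)=\tfrac12h_*(R^2)+h_*\ch_2(\mathcal Q)\preceq\frac{\delta+2}8h_*(R^2)\preceq\frac{\delta+2}2B .
\]
Since $\tau_*h_*\sigma^*=\delta f_*$ and $\tau_*$ is multiplication by $d$, we obtain
\begin{equation}\label{eq:ch2}
f_*\ch_2(V)\preceq\Bigl(\frac d2+m\Bigr)B .
\end{equation}

\smallskip
\emph{Step 3: Riemann--Roch.} We have $Rf_*V=\tau_*\OO_T$, whose first Chern class is $\frac d2(K_S-K_T)$ by \eqref{eq:grr0}. The bundle $V$ has degree $d$ on $X_K$. So \eqref{eq:grr} reads
\[
\tfrac d2(K_S-K_T)=f_*\ch_2(V)-\tfrac d2(D-K_S)+\delta\lambda ,
\]
that is, $\frac d2B=f_*\ch_2(V)+\delta\lambda$. Now \eqref{eq:lambda} and \eqref{eq:ch2} give $mB+\delta(D-K_S)\succeq0$, which is the assertion.
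\end{proof}

\begin{rmk}
If $S$ is a projective curve, then $m=1$, $\delta=p$ and $T=S^{1/p}$. In both characteristics we get $\deg D\ge\frac56\deg K_S$. This case also follows from Raynaud's inequality $\chi(\OO_X)\ge\frac13(1-g(S))$ for quasi-elliptic surfaces; see \cite{Lan79}.
\end{rmk}

\section{Bases of maximal Albanese dimension}\label{sec:mad}

We use the following fact \cite[Proposition~2.9(1)]{CWZ}. A normal projective variety $Y$ of m.A.d.\ has $K_Y\succeq0$, and $\kappa(Y)\ge1$ if its Albanese morphism is inseparable.

\begin{proof}[Proof of Theorem~\ref{thm:mad}]
The covers $T_i$ of Theorem~\ref{thm:main} are of m.A.d., so $K_{T_i}\succeq0$. Also $c_0>0$ if $\theta<1$. This proves (1).

If $a_S$ is separable, then $\Omega_S$ is generically globally generated. Lemma~\ref{lem:covers}(3) gives
\[
D\succeq\frac{1+(p-1)c_0}{p}K_S\succeq\frac1pK_S .
\]
In genus one, either $c_0=1$, or $c_0=\frac{\delta^2}{m\delta+\delta^2}$ with $m\delta\le p^n$ and $\delta\ge p$. So $c_0\ge1/(p^{n-2}+1)$, which gives the second constant.
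\end{proof}

\begin{cor}
Let $f\colon X\to S$ be a fibration from a normal projective variety to a smooth projective variety of m.A.d. If $X_K$ is a curve of arithmetic genus one, then $\kappa(X)\ge\kappa(S)$.
\end{cor}
\begin{proof}
By flattening, there are normal projective birational models $X'\to X$ and $\rho\colon S'\to S$ with $f'\colon X'\to S'$ equidimensional. Apply Theorem~\ref{thm:mad}(1) to a minimal model of $f'$, with zero boundary. This gives $K_{X'}\succeq c_0f'^*K_{S'}$ over a big open subset of $S'$, hence on $X'$. Since $K_{S'}\succeq\rho^*K_S$, pushing forward gives $K_X\succeq c_0f^*K_S$ with $c_0>0$.
\end{proof}

\section{Examples}\label{sec:ex}

In this section we prove Theorem~\ref{thm:sharp}. The examples are quotients of $\PP^1$-bundles, as in Moret-Bailly's construction \cite{MB81}. Let $Z\to T$ be a $\PP^1$-bundle over a normal projective variety. Let $\xi$ be a rational vector field on $Z$ with $\xi^p=0$, spanning a foliation $\mathcal H$, and let $\sigma\colon Z\to X=Z/\mathcal H$. Let $T\to S$ be the quotient with function field $K=\{u\in K(T):\xi u=0\}$. Then $X\to S$ is a fibration, and $\sigma^*K_X\sim K_Z-(p-1)c_1(\mathcal H)$. This fibration is inseparable if $[K(T):K]>p$.

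\subsection{Non-smooth conics}
Let $p=2$ and let $T$ be smooth. Let $\partial_1,\partial_2$ be commuting rational vector fields on $T$ with $\partial_i^2=0$. Denote their divisors by $L_1,L_2$ and their common kernel by $K$. Assume that, on a big open subset, the $L_i$ are locally cut out by elements of $K$ and $\OO(L_1)\partial_1\oplus\OO(L_2)\partial_2$ is a subbundle of the tangent bundle.

Let $Z$ be the bundle of lines in $\OO(L_1)\oplus\OO(L_2)$, and $Q_i$ the section given by $\OO(L_i)$. Let $v$ be the coordinate of the line spanned by $\partial_1+v\partial_2$. Put $\xi=\partial_1+v\partial_2$, with $\xi v=0$. By our assumption $\mathcal H\cong\OO_Z(-1)$, so $\sigma^*K_X+Q_i\sim K_T-L_i$ for $i=1,2$. Since $v\in K(X)$, the divisor $P_i=\sigma(Q_i)$ satisfies $\sigma^*P_i=Q_i$. It is purely inseparable of degree two over $S$. For $\Delta=\theta P_1+(1-\theta)P_2$ with $\frac12\le\theta\le1$, conditions (C1) and (C2) hold, and
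\begin{equation}\label{eq:exconic}
K_S\sim K_T-L_1-L_2,\qquad D=K_T-\theta L_1-(1-\theta)L_2 .
\end{equation}

\begin{examp}[Theorem~\ref{thm:sharp}(2)]
Let $C_0$ be a supersingular elliptic curve. Let $T=C_0^3$, and let $\partial_1,\partial',\partial''$ be invariant vector fields on the three factors. Take a rational function $g$ with very ample polar divisor $H$, and put $\partial_2=\partial'+g^2\partial''$. Then $L_1=0$ and $L_2=-2H$. So $K_S\sim2H$ is ample and $D\simQ(1-\theta)K_S$. The variety $S$ is finite over the Frobenius twist of $T$, so it is of m.A.d.
\end{examp}

\begin{examp}[The constant $\frac12$ is attained]
Let $T=C_0\times C_1$, with $C_1$ of genus at least two. Take $\partial_1$ invariant on $C_0$, and $\partial_2=d/dg$ for a separating function $g$ on $C_1$. The divisor of $dg$ is even, so our assumption holds. Here $S$ is the Frobenius twist of $T$, and $a_S$ is an embedding. By \eqref{eq:exconic}, $D\simQ(1-\frac\theta2)K_S$, which is $\frac12K_S$ for $\theta=1$.
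\end{examp}

\begin{examp}[Theorem~\ref{thm:sharp}(3)]
Let $T=\PP^2\times\PP^2$ with coordinates $x_i,y_i$, and put $m_{ij}=x_iy_j^2+x_jy_i^2$. Let
\[
\partial_1=\frac{m_{01}}{y_0^4}\sum_iy_i^2\frac{\partial}{\partial x_i},
\]
and define $\partial_2$ by exchanging $x$ and $y$. The derivations $\sum y_i^2\partial/\partial x_i$ and $\sum x_i^2\partial/\partial y_i$ commute, have square zero, and kill the $m_{ij}$ and their mirror images. On $T$, the first vanishes only where all $m_{ij}$ do, which is in codimension two. So our assumption holds, and $L_1,L_2$ have bidegrees $(1,-2)$ and $(-2,1)$. Take $\theta=\frac34$. Then $(X_K,\Delta_K)$ is klt, and $D-K_S$ has bidegree $(-\frac54,\frac14)$.

Let $W\to S$ be any purely inseparable cover, and let $\pi\colon W'\to T$ be as in Lemma~\ref{lem:covers}(1). Some iterate $F^e$ of the Frobenius of $T$ factors through $\pi$. So the trace gives a nonzero map $(F^e_*\OO_T)^\vee\to\pi_*\omega_{W'/T}$. Its source is a sum of line bundles $\OO(i,j)$ with $i,j\ge0$. Hence $K_{W'}\succeq K_T$. By Lemma~\ref{lem:covers}(1), $\det\Omega_{W'/W}\succeq-\sum_{i\in J}L_i$ for some $J\subseteq\{1,2\}$. So \eqref{eq:fol} gives $K_W-K_S\succeq\sum_{i\notin J}L_i$.

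If $D\succeq(1-c)K_S+cK_W$ with $c\in[0,1]$, then $(-\frac54,\frac14)$ dominates $c$ times one of $(0,0)$, $(1,-2)$, $(-1,-1)$, $(-2,1)$. The first coordinate excludes the first three. The last would need $\frac58\le c\le\frac14$. So no such formula exists.
\end{examp}

\subsection{Arithmetic genus one}
Let $p\in\{2,3\}$, $e=3-p$ and $n\ge2$. Write $\mathbb A^n=\mathbb A^2\times\mathbb W_{n-2}$, where $\mathbb W_{n-2}$ is the group of Witt vectors of length $n-2$. Use coordinates $(x_1,\dots,x_n)=(a,b,y_0,\dots,y_{n-3})$. The invariant forms $\omega_j=\sum_{i\le j}y_i^{p^{j-i}-1}dy_i$ have a dual basis of commuting vector fields $z_j$ with $z_j^p=z_{j+1}$. We put $z_j=0$ for $j>n-3$. Define
\[
\nabla=\partial_b+\sum_{j\ge0}a^{p^j}b^{p^j-1}z_{j+e},\qquad
\xi=\begin{cases}\partial_a+v\nabla&\text{if }p=3,\\ \partial_a+vz_0+v^2\nabla&\text{if }p=2.\end{cases}
\]
Write $\xi=\partial+\sum\phi_jz_j$ with $\partial=\partial_a+v^{2/(p-1)}\partial_b$, and put $\phi_{-1}=0$. Jacobson's formula gives $\xi^p=\sum_j(\partial^{p-1}\phi_j+\phi_{j-1}^p)z_j$, and each coefficient vanishes on substitution. So $\xi^p=0$, and in particular $\nabla^p=0$. Also $[\partial_a,\nabla]=z_e$. Thus the coefficients of $\xi$, as a polynomial in $v$, generate a restricted Lie algebra $\mathfrak h$ with basis
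\[
(\eta_1,\dots,\eta_n)=(\partial_a,\nabla,z_0,\dots,z_{n-3}).
\]
The matrix $(\eta_ix_j)$ is unitriangular. Give $a,b$ weight $1$ and $y_j$ weight $(p-1)p^j$. Write $w_i$ for the weight of $x_i$, and $g\cdot x=(g^{w_i}x_i)_i$. Then $\eta_i$ has degree $-w_i$, the coefficients of $\xi$ have degree $-1$, and
\[
w:=\textstyle\sum_iw_i=p^{n-2}+1 .
\]

Suppose that $\mathfrak h$ acts on $K(T)$ with $\eta_1,\dots,\eta_n$ linearly independent over $K(T)$. Let $A$ be a divisor bounding the poles of the coefficients of $\xi$, and take $Z=T\times\PP^1$. Then $\xi$ defines a map $\OO_T(-A)\boxtimes\OO_{\PP^1}(-\frac2{p-1})\to\mathcal H$, which is bijective on the generic fiber. So (C2) holds with a vertical $\Delta\ge0$ and
\begin{equation}\label{eq:exg1}
D=K_T+(p-1)A .
\end{equation}
The curve $X_K$ has arithmetic genus one. Since $\sigma$ has prime degree, $K(T)$ is the field $E$ of Proposition~\ref{prop:curve}. Hence $\delta=p$, $m=p^{n-1}$ and $\frac\delta{m+\delta}=\frac1w$. The next two examples prove Theorem~\ref{thm:sharp}(1).

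\begin{examp}[The constant $\frac\delta{m+\delta}$]
Let $T$ be an abelian variety of dimension $2n$. Choose a generically \'etale rational map $(x',x'')\colon T\dashrightarrow\mathbb A^n\times\mathbb A^n$. It gives two commuting actions $\eta_i',\eta_i''$ of $\mathfrak h$, with poles bounded by some $A_0\ge0$. Let $H$ be a very ample prime divisor at whose generic point the map is \'etale, and let $g$ have polar divisor $H$. For $M\ge1$, let $\mathfrak h$ act by
\[
\eta_i=\eta_i'+g^{pMw_i}\eta_i''.
\]
This is an action because $\mathfrak h$ is graded. We can take $A=A_0+pMH$.

The multivector $\eta=\eta_1\wedge\dots\wedge\eta_n$ has a pole of order $pMw$ along $H$, and pairs to $1$ with $dx_1'\wedge\dots\wedge dx_n'$. So $\Div\eta\le A_1-pMwH$, with $A_1$ independent of $M$. By \eqref{eq:fol} and \eqref{eq:exg1},
\[
K_S\succeq(p-1)(pMwH-A_1),\qquad D\sim(p-1)(pMH+A_0).
\]
The base $S$ is of m.A.d. For any $c>\frac1w$, the relation $D\succeq cK_S$ fails when $M\gg0$.
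\end{examp}

\begin{examp}[Separable Albanese morphism]
We use a tower of Artin--Schreier covers, in the spirit of the Raynaud--Mukai counterexamples to Kodaira vanishing \cite{Muk13}. For $\zeta=(\alpha,\beta,\gamma)$ and $x=(a,b,y)$ in $\mathbb A^2\times\mathbb W_{n-2}$, put $a'=a+\alpha$ and
\[
\Phi(\zeta,x)=\Bigl(a',\ b+\beta,\ y+\gamma+\mathsf V^e\bigl([a'(b+\beta)]-[a'b]-[a'\beta]+[\alpha b]\bigr)\Bigr).
\]
Here $[\,\cdot\,]$ is the Teichm\"uller lift and $\mathsf V$ is the Verschiebung. The map $\Phi$ is weighted homogeneous, and $\Phi(\zeta,0)=\zeta$. Moreover $\Phi_i-\zeta_i-x_i$ involves only variables of index less than $i$.

For fixed $\zeta$, the map $\Phi(\zeta,\cdot)$ commutes with $\mathfrak h$. Indeed, $\omega_{j+e}$ pulls back to $u^{p^j-1}du$ under $u\mapsto\mathsf V^e[u]$. Summing the four terms, we see that $\Phi(\zeta,\cdot)$ preserves $\omega_{j+e}-a^{p^j}b^{p^j-1}db$. It also preserves $da$ and $db$, and $\omega_0$ if $e=1$. These forms are the basis dual to the $\eta_i$.

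The map $\Lambda(x)=\Phi(x^p,x)$, where $x^p=(x_i^p)_i$, is a finite \'etale cover of $\mathbb A^n$. Let $T_0$ be an abelian variety of dimension $n$, and $H=\{t=0\}$ a very ample prime divisor. Choose sections $t_0,\dots,t_n$ of $\OO(H)$, with $t_0|_H\neq0$, such that $u=(t_1/t_0,\dots,t_n/t_0)$ is \'etale at the generic point of $H$. Through $u$, the algebra $\mathfrak h$ acts on $K(T_0)$, with poles bounded by some $A_0\ge0$.

For $M\ge1$ put $g=(t_0/t)^{pM}$. Then $g^p\cdot u$ is a morphism $T_0\setminus H\to\mathbb A^n$. Let $\pi\colon T\to T_0$ be the normalization of $T_0$ in a component of the pullback of $\Lambda$. It is \'etale outside $H$, and the action of $\mathfrak h$ extends to $K(T)$. Substituting $x=g\cdot x'$ in $\Lambda(x)=g^p\cdot u$ gives
\[
u=\Phi(x'^p,\epsilon\cdot x'),\qquad\epsilon=g^{1-p}.
\]
Here $\epsilon$ is a $p$-th power and vanishes to order $N=p(p-1)M$ along $H$. These equations define a finite flat algebra over the local ring of $H$, whose module of differentials over $k$ is generated by $dx_1',\dots,dx_n'$. So this algebra is regular, and $x'$ is \'etale at the generic points of $\pi^{-1}H$.

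The Jacobian of $u$ with respect to $x'$ is $\epsilon^w$, so $K_T\sim wN\pi^*H$. In the coordinates $x'$, the coefficients of $\xi$ are $\epsilon^{-1}$ times polynomial vector fields. So we can take $A=\pi^*(A_0+NH)$. Now $S$ is the Frobenius twist of $T$. It is finite and separable over an abelian variety, so $a_S$ is finite and separable. Finally,
\[
K_S\sim pwN\pi^*H,\qquad D\sim(w+p-1)N\pi^*H+(p-1)\pi^*A_0 .
\]
For any $c>\frac{w+p-1}{pw}=\frac{p^{n-3}+1}{p^{n-2}+1}$, the relation $D\succeq cK_S$ fails when $M\gg0$.
\end{examp}

\begin{thebibliography}{CTX15}
\bibitem[Amb05]{Amb05} F.~Ambro, \emph{The moduli b-divisor of an lc-trivial fibration}, Compos. Math. 141 (2005).
\bibitem[CTX15]{CTX15} P.~Cascini, H.~Tanaka and C.~Xu, \emph{On base point freeness in positive characteristic}, Ann. Sci. \'Ec. Norm. Sup\'er. 48 (2015).
\bibitem[CWZ]{CWZ} J.~Chen, C.~Wang and L.~Zhang, \emph{On canonical bundle formula for fibrations of curves with arithmetic genus one}, arXiv:2308.08927.
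\bibitem[CZ15]{CZ15} Y.~Chen and L.~Zhang, \emph{The subadditivity of the Kodaira dimension for fibrations of relative dimension one in positive characteristics}, Math. Res. Lett. 22 (2015).
\bibitem[FZ26]{FZ26} J.~Fan and L.~Zhang, \emph{The structure of varieties with nef anticanonical divisor in positive characteristic}, arXiv:2611.19691.
\bibitem[Ful98]{Ful98} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.
\bibitem[Jac64]{Jac64} N.~Jacobson, \emph{Lectures in abstract algebra III}, Van Nostrand, 1964.
\bibitem[Lan79]{Lan79} W.~E.~Lang, \emph{Quasi-elliptic surfaces in characteristic three}, Ann. Sci. \'Ec. Norm. Sup\'er. 12 (1979).
\bibitem[Lip69]{Lip69} J.~Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'ES 36 (1969).
\bibitem[Lip78]{Lip78} J.~Lipman, \emph{Desingularization of two-dimensional schemes}, Ann. of Math. 107 (1978).
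\bibitem[Liu02]{Liu02} Q.~Liu, \emph{Algebraic geometry and arithmetic curves}, Oxford University Press, 2002.
\bibitem[MB81]{MB81} L.~Moret-Bailly, \emph{Familles de courbes et de vari\'et\'es ab\'eliennes sur $\PP^1$}, Ast\'erisque 86 (1981).
\bibitem[Muk13]{Muk13} S.~Mukai, \emph{Counterexamples to Kodaira's vanishing and Yau's inequality in positive characteristics}, Kyoto J. Math. 53 (2013).
\bibitem[PW22]{PW22} Z.~Patakfalvi and J.~Waldron, \emph{Singularities of general fibers and the LMMP}, Amer. J. Math. 144 (2022).
\bibitem[Sch22]{Sch22} S.~Schr\"oer, \emph{The structure of regular genus-one curves over imperfect fields}, arXiv:2211.04073.
\bibitem[Tan21]{Tan21} H.~Tanaka, \emph{Invariants of algebraic varieties over imperfect fields}, Tohoku Math. J. 73 (2021).
\bibitem[Wit21]{Wit21} J.~Witaszek, \emph{On the canonical bundle formula and log abundance in positive characteristic}, Math. Ann. 381 (2021).
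\end{thebibliography}

\end{document}
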